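\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newproof{proof}{Proof}
\newproof{proofall}{Proof of Theorem~\ref{thm:all}}
\newproof{prooflower}{Proof of Theorem~\ref{thm:lower}}

\newcommand{\Dd}{\mathcal D}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Oo}{\mathcal O}
\newcommand{\sd}{\bigtriangleup}
\newcommand{\ee}{\mathrm e}

\begin{document}

\title{Counting delta-matroids by shattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, computer-free proofs of the asymptotic bounds of Funk, Mayhew and Noble on the numbers of delta-matroids and even delta-matroids. Both upper bounds are sharpened. In particular there are $2^{(1+o(1))2^{n-1}}$ delta-matroids on $n$ elements, as those authors conjectured.
\end{abstract}


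\maketitle

\section{Introduction}

The number $m_n$ of matroids on the ground set $[n]=\{1,\ldots,n\}$ grows doubly exponentially. Early estimates are due to Piff~\cite{Piff} and Knuth~\cite{Knuth}. Bansal, Pendavingh and van der Pol~\cite{BPP} showed that Knuth's lower bound is essentially correct:
\[ \log\log m_n = n-\tfrac32\log n+O(1). \]
(All logarithms are binary.) They also obtained a slightly weaker upper bound by a much shorter entropy argument~\cite{BPPentropy}. Our purpose is to give similarly short arguments for delta-matroids.

Following Bouchet~\cite{Bouchet}, a \emph{delta-matroid} on $[n]$ is given by a non-empty collection $\Ff$ of subsets of $[n]$, called \emph{feasible}, that obeys the \emph{symmetric exchange axiom}:
\begin{quote}
Whenever $X,Y\in\Ff$ and $a\in X\sd Y$, some $f\in X\sd Y$, possibly equal to $a$, satisfies $X\sd\{a,f\}\in\Ff$.
\end{quote}
It is \emph{even} if any two feasible sets differ in an even number of elements. Write $d_n$ for the number of delta-matroids on $[n]$, and $e_n$ for the number of even ones. Funk, Mayhew and Noble~\cite{FMN} proved that, for large $n$,
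\begin{gather}
n-1<\log\log(d_n+1)\leq n-1+0.369, \label{eq:one}\\
d_n\geq(1-o(1))\,n2^{2^{n-1}}, \label{eq:two}\\
n-\log n-1\leq\log\log e_n\leq n-\log n+O(\log\log n). \label{eq:three}
\end{gather}
We know of no later proof or improvement; the recent paper~\cite{NW} quotes the same asymptotic upper bounds. The upper bound in~\eqref{eq:one} rests on a computer enumeration of the delta-matroids on six elements. The one in~\eqref{eq:three} combines the encoding procedure of~\cite{BPP}, an eigenvalue calculation, and local covers built from rank-two matroids.

We prove the following sharper statements, for every $n\geq2$.

\begin{thm}\label{thm:all}
$\displaystyle n-1<\log\log(d_n+1)\leq n-1+\log\Big(1+\frac{40\log n+3}{n}\Big)$.
\end{thm}

\begin{thm}\label{thm:lower}
$d_n\geq n2^{2^{n-1}}$.
\end{thm}

\begin{thm}\label{thm:even}
$n-\log n-1\leq\log\log e_n\leq n-\log n+\log\log n+\log\frac52$.
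\end{thm}

Theorem~\ref{thm:all} replaces the constant $0.369$ by $o(1)$, which was conjectured in~\cite{FMN}. Theorems~\ref{thm:lower} and~\ref{thm:even} contain \eqref{eq:two} and~\eqref{eq:three}; the error term that the proof in~\cite{FMN} gives for~\eqref{eq:three} is $2\log\log n+O(1)$.

There is one point on which we recover less than~\cite{FMN}. The upper bound in~\eqref{eq:one} is stated there without a range for $n$. It fails for $n\leq5$, and the enumeration establishes it for $n\geq6$. Theorem~\ref{thm:all} implies it for $n\geq1500$, where $(40\log n+3)/n<0.29<2^{0.369}-1$. We offer no new proof for $6\leq n<1500$. (At $n=6$ the resulting bound on $d_6$ exceeds the computed value by less than half of one per cent.)

Both of our upper bounds come from Pajor's lemma, by which a family has no more members than it has shattered sets. A set shattered by the delta-matroids must be sparse, because otherwise the exchange axiom can be followed round a cycle to a contradiction. It then remains only to count sparse sets. Kozma and Moran~\cite{KM} used Pajor's lemma in a similar way to count orientations of graphs. We prove everything we need apart from the inequalities of H\"older and Cauchy--Schwarz.

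\section{Preliminaries}

Fix $n\geq2$ and put $h=2^{n-1}$. The vertices of the hypercube $Q_n$ are the subsets of $[n]$, and the set of neighbours of $X$ is $N(X)=\{X\sd a:a\in[n]\}$. Let $\Ee$ and $\Oo$ consist of the vertices of even and of odd size, so that $|\Ee|=|\Oo|=h$. For $A\subseteq V(Q_n)$, let $\|A\|$ be the number of edges with both ends in $A$.

Let $\Dd$ be the family of all collections $\Ff\subseteq V(Q_n)$ that obey the exchange axiom, including the empty one. Let $\Dd_0$ consist of the non-empty members of $\Dd$ contained in $\Ee$. Replacing each feasible set $X$ by $X\sd\{1\}$ preserves the axiom and reverses parities. Hence
\[ |\Dd|=d_n+1 \qquad\text{and}\qquad 2|\Dd_0|=e_n. \]

A family $\Hh$ of subsets of a finite set $V$ \emph{shatters} $A\subseteq V$ if every subset of $A$ has the form $A\cap H$ with $H\in\Hh$. Thus if $\Dd$ or $\Dd_0$ shatters $A$, we may prescribe freely which members of $A$ are feasible. The following is Pajor's form~\cite{Pajor} of the Sauer--Shelah lemma, with its usual proof.

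\begin{lem}[Pajor]\label{lem:pajor}
A non-empty family $\Hh$ shatters at least $|\Hh|$ sets.
\end{lem}

\begin{proof}
Use induction on $|\Hh|$. A family with one member shatters $\emptyset$. Otherwise choose $v$ lying in some but not all members, and split $\Hh$ into those that contain $v$ and those that do not. Neither part shatters a set containing $v$. If one part shatters $A$, then so does $\Hh$; if both do, then $\Hh$ also shatters $A\cup v$. So the number of sets shattered by $\Hh$ is at least the sum of the numbers for the two parts.\qed
\end{proof}

Given $\Ff\in\Dd$ and an infeasible set $X$, call $a\in[n]$ an \emph{exit} of $X$ if $X\sd a$ is feasible, and let $I(X)$ be the set of exits. The upper bounds use the exchange axiom only through the next lemma.

\begin{lem}\label{lem:exits}
Let $X$ and $Y$ be infeasible. If $I(X)$ is non-empty and disjoint from $X\sd Y$, then $I(Y)\subseteq I(X)$.
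\end{lem}

\begin{proof}
Take $a\in I(X)$ and suppose that $b\in I(Y)-I(X)$. The feasible sets $X\sd a$ and $Y\sd b$ differ at $a$, so $(X\sd a)\sd\{a,f\}$ is feasible for some $f\in(X\sd Y)\cup\{a,b\}$. As $X$ is infeasible, $f\neq a$. Hence $f$ is an exit of $X$ lying in $(X\sd Y)\cup b$, and there is no such exit.\qed
\end{proof}

We apply this along the cycles supplied by a standard observation.

\begin{lem}\label{lem:cycle}
A simple graph with more than twice as many edges as vertices contains a cycle in which every vertex has a neighbour off the cycle.
\end{lem}

\begin{proof}
Deleting a vertex of degree at most two preserves the hypothesis, so there is a non-empty subgraph of minimum degree at least three. A shortest cycle of this subgraph has no chord in it, and so is as required.\qed
\end{proof}

Finally, for $0<p\leq1$ we have $p^{pm}\sum_{i\leq pm}\binom mi\leq(1+p)^m\leq\ee^{pm}$, and therefore
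\begin{equation}\label{eq:binom}
\sum_{i\leq pm}\binom mi\leq(\ee/p)^{pm}.
\end{equation}

\section{How large is $d_n$?}

We start with the lower bound. The delta-matroids we use belong to a class introduced in~\cite{FMN}, but they can be counted directly.

\begin{prooflower}
We claim that $V(Q_n)-L$ obeys the exchange axiom whenever $\|L\|\leq1$. Let $X,Y\notin L$ and $a\in X\sd Y$. If $|X\sd Y|\leq2$, choose $f$ with $\{a,f\}=X\sd Y$. Otherwise let $b$ and $c$ be two further elements of $X\sd Y$. The vertices $X\sd a$, $X\sd\{a,b\}$ and $X\sd\{a,c\}$ span two edges, so one of them is outside $L$. This proves the claim.

Form $L$ from one vertex of $\Oo$, at most one of its $n$ neighbours, and any subset of the other $h-n$ vertices of $\Ee$. This gives $h(n+1)2^{h-n}=(n+1)2^{h-1}$ sets, each with $\|L\|\leq1$ and non-empty complement. Interchanging $\Ee$ and $\Oo$ gives as many again. A set obtained twice has exactly one vertex of each parity, and $h^2\leq2^h$ since $h$ is a power of two. Thus $d_n\geq(n+1)2^h-h^2\geq n2^h$.\qed
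\end{prooflower}

For the upper bound, we first show that shattered sets span few edges.

\begin{lem}\label{lem:sparse}
If $\Dd$ shatters $A$, then $\|A\|\leq2|A|$.
\end{lem}

\begin{proof}
Suppose not. By Lemma~\ref{lem:cycle} there is a cycle $X_0X_1\cdots X_k$ in $Q_n[A]$, each vertex of which has a neighbour in $A$ off the cycle. Choose $\Ff\in\Dd$ so that the infeasible members of $A$ are exactly $X_1,\ldots,X_k$. Each of these then has an exit. For $1\leq i<k$, the single element of $X_i\sd X_{i+1}$ is not an exit of $X_i$, so Lemma~\ref{lem:exits} gives
\[ I(X_k)\subseteq I(X_{k-1})\subseteq\cdots\subseteq I(X_1). \]
Write $X_0=X_k\sd a$. As $X_0$ is feasible, $a$ is an exit of $X_k$, and hence of each of $X_1,\ldots,X_k$. So no step of the path $X_1\cdots X_k$ adds or removes $a$. But $a\in X_1\sd X_k$, because $X_1$ and $X_k$ are distinct neighbours of $X_0$. This is a contradiction.\qed
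\end{proof}

To count such sets we use a case of Finner's inequality~\cite{Finner}.

\begin{lem}[Finner]\label{lem:finner}
Let $V_1,\ldots,V_m$ be subsets of a finite set $V$, each element of which lies in exactly $n$ of them. Let $g_j$ be a non-negative function on the subsets of $V_j$. Then
\[ \sum_{B\subseteq V}\prod_{j}g_j(B\cap V_j)\leq\prod_{j}\Big(\sum_{S\subseteq V_j}g_j(S)^n\Big)^{1/n}. \]
\end{lem}

\begin{proof}
Equality holds if $V=\emptyset$. Otherwise fix $v\in V$ and pair the terms for $B$ and $B\cup v$, where $B\subseteq V-v$. By H\"older's inequality, their sum is at most the term for $B$ with each of the $n$ functions $g_j$ having $v\in V_j$ replaced by $S\mapsto(g_j(S)^n+g_j(S\cup v)^n)^{1/n}$. Now apply induction to $V-v$.\qed
\end{proof}

The next proof compares $Q_n$ with the complete bipartite graph $K_{n,n}$. Such comparisons go back to Kahn~\cite{Kahn}, and to Galvin~\cite{Galvin} in the edge-weighted form needed here. Deriving them from Finner's inequality is an idea of Lubetzky and Zhao~\cite{LZ}.

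\begin{proofall}
The lower bound follows from Theorem~\ref{thm:lower}. Put $\lambda=n^{-10/n}<1$. By Lemma~\ref{lem:sparse}, every set $A$ shattered by $\Dd$ has $\|A\|\leq4h$. Hence Lemma~\ref{lem:pajor} gives
\[ d_n+1\leq\lambda^{-4h}\sum_{A\subseteq V(Q_n)}\lambda^{\|A\|}. \]
Grouping the terms according to $B=A\cap\Ee$ and applying Lemma~\ref{lem:finner}, we get
\[ \sum_{A\subseteq V(Q_n)}\lambda^{\|A\|}=\sum_{B\subseteq\Ee}\prod_{Y\in\Oo}\big(1+\lambda^{|B\cap N(Y)|}\big)\leq Z^{h/n}, \]
where
\[ Z=\sum_{S\subseteq[n]}\big(1+\lambda^{|S|}\big)^n=\sum_{S,T\subseteq[n]}\lambda^{|S||T|}. \]
The pairs $(S,T)$ with $|S|\geq n/10$ contribute at most $2^n(1+1/n)^n<3\cdot2^n$ to $Z$. By symmetry, so do those with $|T|\geq n/10$. By~\eqref{eq:binom} there are at most $(10\ee)^{n/5}<2^n$ other pairs, each contributing at most $1$. So $Z<2^{n+3}$, and
\[ \log(d_n+1)\leq\frac{40h\log n}{n}+\frac{h(n+3)}{n}=2^{n-1}\Big(1+\frac{40\log n+3}{n}\Big). \]
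Taking logarithms once more gives the theorem.\qed
\end{proofall}

\section{How large is $e_n$?}

As in~\cite{FMN}, the lower bound in Theorem~\ref{thm:even} comes from the colouring of Graham and Sloane~\cite{GS}. We apply it to all the even sets at once, which removes the need for sparse paving matroids.

\begin{thm}
$e_n\geq2^{h/n}$.
\end{thm}

\begin{proof}
Colour each member of $\Ee$ by the sum of its elements modulo $n$, and let $K$ be a colour class with $|K|\geq h/n$. An odd set has at most two neighbours in $K$: at most one obtained by adding an element, and at most one by removing an element.

Let $L\subseteq K$, let $X,Y\in\Ee-L$ and let $a\in X\sd Y$. If $|X\sd Y|=2$, choose $f$ with $\{a,f\}=X\sd Y$. Otherwise there are at least three choices of $f\in(X\sd Y)-a$. The sets $X\sd\{a,f\}$ are distinct neighbours of the odd set $X\sd a$, so one of them lies in $\Ee-L$. Thus $\Ee-L$ obeys the exchange axiom. It is empty for at most one choice of $L$, so $e_n\geq2(2^{|K|}-1)\geq2^{|K|}$.\qed
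\end{proof}

For the upper bound we repeat the argument of Lemma~\ref{lem:sparse}. Here Lemma~\ref{lem:exits} amounts to the transitivity of parallelism in a rank-two matroid, the fact that also underlies the local covers of~\cite{FMN} and the count in~\cite{BPPentropy}.

\begin{lem}\label{lem:evensparse}
If $\Dd_0$ shatters $A\subseteq\Ee$ and $X\in A$, then at most $2n$ members of $A$ are at distance two from $X$.
\end{lem}

\begin{proof}
Form a graph on $[n]$ by joining distinct $a$ and $b$ when $X\sd\{a,b\}\in A$. Suppose that it has more than $2n$ edges, and let $a_1\cdots a_k$ be a cycle given by Lemma~\ref{lem:cycle}. Choose $\Ff\in\Dd_0$ so that the infeasible members of $A$ are exactly $X$ and the sets $X\sd\{a_i,a_{i+1}\}$ with $1\leq i<k$.

Each set $X_i=X\sd a_i$ is odd, hence infeasible. It has an exit, namely any neighbour of $a_i$ off the cycle. For $i<k$, neither element of $X_i\sd X_{i+1}=\{a_i,a_{i+1}\}$ is an exit of $X_i$. So Lemma~\ref{lem:exits} gives $I(X_k)\subseteq\cdots\subseteq I(X_1)$. But $a_1\in I(X_k)$ because $X\sd\{a_k,a_1\}$ is feasible, while $a_1\notin I(X_1)$ because $X$ is not.\qed
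\end{proof}

This time a shattered set is not just sparse but small. Taking logarithms twice in the following bound completes the proof of Theorem~\ref{thm:even}.

\begin{thm}
$e_n\leq n^{5h/n}$.
\end{thm}

\begin{proof}
For $2\leq n\leq4$ we have $e_n\leq4^h\leq n^{5h/n}$, so let $n\geq5$. Suppose that $\Dd_0$ shatters $A\subseteq\Ee$, and put $t_Y=|A\cap N(Y)|$ for $Y\in\Oo$. Then $\sum_Yt_Y=n|A|$, and $\sum_Yt_Y^2$ counts the walks of length two in $Q_n$ that start and end in $A$. From a given $X\in A$ there are $n$ such walks back to $X$, and two to each member of $A$ at distance two. By Lemma~\ref{lem:evensparse} this makes at most $5n$ in all. The Cauchy--Schwarz inequality now gives
\[ n^2|A|^2\leq h\sum_{Y\in\Oo}t_Y^2\leq5nh|A|, \]
so $|A|\leq5h/n$. By Lemma~\ref{lem:pajor} and~\eqref{eq:binom},
\[ e_n=2|\Dd_0|\leq2\sum_{i\leq5h/n}\binom hi\leq2\Big(\frac{\ee n}{5}\Big)^{5h/n}\leq n^{5h/n}, \]
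where the last step uses $h\geq n$ and $(5/\ee)^5>2$.\qed
\end{proof}

\end{document}
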